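\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\load}{load}
\DeclareMathOperator{\Prob}{Pr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title{{\bf The Nagata--Higman problem for Zinbiel algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an explicit basis for the free Zinbiel algebra of nil index $n$, in
any number of generators. It follows that the nilpotency index is exactly
$2^n-1$ for three or more generators, and exactly $43\cdot 2^{n-6}+2$ for two
generators and $n\ge 6$. Thus Higman's exponential bound, which is far from
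sharp for associative algebras, is sharp for Zinbiel algebras. We also obtain
the Hilbert series, a sharp threshold for the multilinear codimensions, and a
criterion for a Lie polynomial to be a combination of brackets of prescribed
depth.
\end{abstract}

\section*{Introduction}

The Nagata--Higman theorem \cite{Nagata,Higman} is the implication
\begin{equation}\label{eq:NH}
a^n=0\ \text{ for all } a
\qquad\Longrightarrow\qquad
a_1a_2\cdots a_N=0\ \text{ for all } a_1,\dots,a_N,
\end{equation}
valid in associative algebras of characteristic zero with $N$ depending only
on $n$. Higman's proof gives $N=2^n-1$. The least possible $N$ is much
smaller: it is at least $n(n+1)/2$ (Kuzmin \cite{Kuzmin}, who conjectured
equality) and at most $n^2$ (Razmyslov \cite{Razmyslov}; see \cite{Goel} for a
recent refinement). Zelmanov asked whether exponential growth can occur for
rings with two generators, and the answer is again no
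\cite{BelovKharitonov,Domokos}.

We consider the same problem for \emph{Zinbiel algebras}, which are defined by
the identity
\begin{equation}\label{eq:zinbiel}
(a\circ b)\circ c=a\circ(b\circ c+c\circ b).
\end{equation}
This is the rule of integration by parts for the product
$(a\circ b)(t)=\int_0^t b\,da$. It goes back to Sch\"utzenberger
\cite{Schutzenberger}, and was shown by Loday \cite{Loday} to be Koszul dual
to the Leibniz identity. Powers are defined by $a^{[1]}=a$ and
$a^{[k+1]}=a\circ a^{[k]}$, and an algebra is \emph{nil of index $n$} if
$a^{[n]}=0$ identically. Dzhumadil'daev and Tulenbaev \cite{DT} proved the
analogue of \eqref{eq:NH}, with Higman's bound $2^n-1$. As far as we know, the
optimal bound has not been determined, nor has it been decided whether it is
polynomial, as in the associative case. We determine it for each number of
generators. (Kuzmin's conjecture itself is not addressed here.)

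\medskip
\noindent{\bf Guide to main results}

The free Zinbiel algebra is the shuffle algebra, and any Hall set gives it a
basis indexed by forests of Hall trees. We order the trees by \emph{height}
rather than by degree. For this choice, the consequences of $a^{[n]}=0$ are
spanned by a subset of the basis: the forests $h_1\le\dots\le h_r$ that
survive are those with
\[
r<n\qquad\text{and}\qquad \hgt(h_i)+r-i<n\quad\text{for all } i
\]
(Theorem \ref{thm:basis}). This holds over the integers, so the characteristic
plays no role.

Let $N_d(n)$ be the least $N$ such that all products of $N$ elements vanish in
every $d$-generated Zinbiel algebra of nil index $n$, over a given infinite
field. Maximizing the degree of a surviving forest, we find (Theorems
\ref{thm:three} and \ref{thm:two}):
\[
\begin{array}{c|cccccc}
n&1&2&3&4&5&n\ge6\\\hline
N_2(n)&1&3&6&12&23&43\cdot2^{n-6}+2\\
N_d(n),\ d\ge3&1&3&7&15&31&2^n-1
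\end{array}
\]
In particular, the Zinbiel form of Zelmanov's question has a positive answer.

Most products are lost well before the last one is. The proportion of the
multilinear component of degree $m$ that survives drops from $1$ to $0$ at
$m=e^{n/e+o(n)}$ (Theorem \ref{thm:threshold}). Finally, the same bases show
that the bracket depth needed to write a Lie polynomial can be read off from
its Fox derivatives (Theorem \ref{thm:depth}).

\medskip
\noindent{\bf Outline}

Section \ref{sec:hall} states the facts about Hall sets that we use. Section
\ref{sec:ideal} describes the ideal generated by the $n$th powers, and Section
\ref{sec:basis} proves the basis theorem. The nilpotency indices are computed
in Section \ref{sec:index}, and the Hilbert series and codimensions are
treated in Section \ref{sec:count}. Section \ref{sec:lie} contains the
application to Lie polynomials.

\medskip
\noindent{\bf Notation}

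Our reference for free Lie algebras is \cite{Reutenauer}. Let $X$ be a finite
alphabet, let $T=\Z\langle X\rangle$, and let $T^+$ be the span of the nonempty
words. A subscript $K$ denotes extension of scalars to the field $K$.
Juxtaposition is concatenation, $*$ is the shuffle product, and
$\langle\,,\rangle$ is the bilinear form for which the words are orthonormal.
For $x\in X$, the Fox derivative $\partial_x$ removes an initial $x$ from a
word, and kills the words that do not begin with $x$. It is a derivation of
$*$, and
\begin{equation}\label{eq:fox}
\langle f,xg\rangle=\langle\partial_xf,g\rangle\quad(f,g\in T),
\qquad
f=\sum_{x\in X}x\,\partial_xf\quad(f\in T^+).
\end{equation}
We write $U_k$ for the span of the concatenation products of at most $k$ Lie
polynomials.

\section{Hall trees ordered by height}\label{sec:hall}

A \emph{tree} is a letter or an ordered pair $(a,b)$ of trees. Its
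\emph{degree} is its number of leaves. Its \emph{height} and its Lie
polynomial are given by
\[
\hgt(x)=0,\quad \hgt((a,b))=1+\max(\hgt(a),\hgt(b)),
\]
\[
P_x=x,\quad P_{(a,b)}=P_aP_b-P_bP_a.
\]
Fix a total order on trees such that $\hgt(s)<\hgt(t)$ implies $s<t$.

\begin{defn}
Every letter is a \emph{Hall tree}. A pair $(a,b)$ is a Hall tree if $a$ and
$b$ are Hall trees, $a>b$, and either $a$ is a letter or $a=(a',a'')$ with
$a''\le b$. A \emph{forest} is a sequence $F=(h_1\le\dots\le h_r)$ of Hall
trees, with $r\ge0$. We write $|F|=r$ and $P_F=P_{h_1}\cdots P_{h_r}$.
\end{defn}

By repeatedly taking the left subtree, we can write a Hall tree uniquely as
\[
h=[x,a_1,\dots,a_k]:=(\cdots((x,a_1),a_2),\dots,a_k),\qquad x\in X.
\]
The Hall conditions say that $(a_1,\dots,a_k)$ is a forest and that
$a_i<[x,a_1,\dots,a_{i-1}]$ for each $i$. Each $a_i$ therefore raises the
height by exactly one, and
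\begin{equation}\label{eq:spine}
\hgt([x,a_1,\dots,a_k])=\hgt(x)+k.
\end{equation}

Every tree is greater than its proper subtrees, so the Hall trees form a Hall
set in the sense of \cite[Chapter 4]{Reutenauer}, where the order is written
in the opposite direction. We can thus quote the following theorem
\cite[Theorems 4.9 and 5.3]{Reutenauer}. The formulae for the dual basis are
due to Sch\"utzenberger \cite{Schutzenberger}; see also \cite{MR}.

\begin{thm}\label{thm:hall}
The $P_h$, for Hall trees $h$, form a $\Z$-basis of the Lie polynomials, and
the $P_F$, for forests $F$, form a $\Z$-basis of $T$. Let $S_F$ be the dual
basis, and write $S_h$ for $S_{(h)}$. Then $S_\emptyset=1$, and
\begin{align}
S_{[x,a_1,\dots,a_k]}&=x\,S_{(a_1,\dots,a_k)},\label{eq:Stree}\\
S_F&=\frac{S_{g_1}^{*m_1}*\dots*S_{g_t}^{*m_t}}{m_1!\cdots m_t!},
\label{eq:Sforest}
\end{align}
where $g_1,\dots,g_t$ are the distinct trees of $F$ and $m_1,\dots,m_t$ are
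their multiplicities.
\end{thm}

Let $I_k$ be the span of the $S_F$ with $|F|\ge k$. By \eqref{eq:Sforest},
$(T_\Q,*)$ is the polynomial ring in the $S_h$. Hence for $k\ge1$,
\begin{equation}\label{eq:Ik}
I_k=T\cap(T_\Q^+)^{*k}.
\end{equation}
Reordering a product of Lie polynomials, as in the Poincar\'e--Birkhoff--Witt
theorem, never increases the number of factors. So $U_k$ is the span of the
$P_F$ with $|F|\le k$, and
\begin{equation}\label{eq:orth}
\langle U_{k-1},I_k\rangle=0.
\end{equation}

\section{Consequences of the nil identity}\label{sec:ideal}

For $f,g\in T^+$, define
\[
f\circ g=\sum_{x\in X}x\,(\partial_xf*g).
\]
With this product, $T_K^+$ is the free Zinbiel algebra on $X$ over the field
$K$ \cite{Loday}. We have $x\circ g=xg$ for $x\in X$, and
$f\circ g+g\circ f=f*g$.

Set $f^{[0]}=1$. The definition of the powers gives
\begin{equation}\label{eq:dpower}
\partial_xf^{[j]}=\partial_xf*f^{[j-1]}\qquad(j\ge1),
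\end{equation}
and so, by \eqref{eq:fox} and induction, $j!\,f^{[j]}=f^{*j}$. It follows that
\begin{equation}\label{eq:multinomial}
\Bigl(\sum_{i=1}^t c_if_i\Bigr)^{[j]}
=\sum_{j_1+\dots+j_t=j}c_1^{j_1}\cdots c_t^{j_t}\,
f_1^{[j_1]}*\dots*f_t^{[j_t]}.
\end{equation}
This is an identity over $\Z[c_1,\dots,c_t]$, so we may specialize the $c_i$
to any field. From \eqref{eq:Ik} we also obtain
\begin{equation}\label{eq:filtration}
I_k*I_l\subset I_{k+l},\qquad\text{and}\qquad
f^{[j]}\in I_{jk}\quad\text{for } f\in I_k,\ k\ge1.
\end{equation}

\begin{defn}
For $k\ge1$, let $J_k$ be the span of the concatenations $wg$, where $w$ is a
word (possibly empty) and $g\in I_k$.
\end{defn}

Thus $T^+=J_1\supset J_2\supset\cdots$. The next lemma plays the part of the
inductive step in the arguments of \cite{Higman} and \cite{DT}.

\begin{lem}\label{lem:product}
Let $f_1,\dots,f_t\in J_k$ and $g\in T$, and let $j_1,\dots,j_t$ be
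nonnegative integers with sum $s\ge1$. Then
\[
g*f_1^{[j_1]}*\dots*f_t^{[j_t]}\in J_{k+s-1}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:multinomial}, we may assume that $g$ is a word, that every $j_i$
is positive, and that $f_i=w_ig_i$ with $w_i$ a word and $g_i\in I_k$
homogeneous. Call the product $\Pi$. We use induction on its degree.

If some $w_i$ is empty, then by \eqref{eq:filtration},
\[
\Pi\in I_{kj_i+(s-j_i)}\subset I_{k+s-1},
\]
since $(k-1)(j_i-1)\ge0$.

Otherwise, each $\partial_xf_i$ is zero or again has the form $w_i'g_i$. By
the Leibniz rule and \eqref{eq:dpower}, $\partial_x\Pi$ is a sum of products
obtained from $\Pi$ by replacing either $g$ by $\partial_xg$, or one factor
$f_i^{[j_i]}$ by $(\partial_xf_i)^{[1]}*f_i^{[j_i-1]}$. Each nonzero product
has the same form as $\Pi$, with the same $s$ and smaller degree. So
$\partial_x\Pi\in J_{k+s-1}$ for every $x$, and hence
$\Pi=\sum_xx\,\partial_x\Pi\in J_{k+s-1}$.
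\end{proof}

For a field $K$, we write
\[
A_n(X)=(T^+/J_n)\otimes K.
\]

\begin{lem}\label{lem:free}
For any field $K$, $A_n(X)$ is a Zinbiel algebra of nil index $n$. If $K$ is
infinite, it is the free such algebra on $X$.
\end{lem}

\begin{proof}
Let $f\in J_n$ and $g\in T^+$. Lemma \ref{lem:product} with $s=1$ gives
$T*J_n\subset J_n$. Therefore $g\circ f=\sum_xx(\partial_xg*f)$ and
$f\circ g=f*g-g\circ f$ lie in $J_n$, which is thus a Zinbiel ideal. Applying
\eqref{eq:multinomial} to a linear combination of words, and using
\eqref{eq:filtration}, we see that every $n$th power in $T_K^+$ lies in the
$K$-span of $I_n$. This proves the first claim.

Now let $K$ be infinite, and let $\mathcal N\subset T^+_K$ be the Zinbiel
ideal generated by the $n$th powers. It contains every $r$th power with
$r\ge n$. Take the $f_i$ in \eqref{eq:multinomial} to be distinct elements
$S_h$, and let the $c_i$ range over $K$. Each coefficient then lies in
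$\mathcal N$. By \eqref{eq:Sforest}, this says that $S_F\in\mathcal N$
whenever $|F|\ge n$. Finally, $\mathcal N$ is closed under $g\mapsto x\circ
g=xg$, so it contains the image of $J_n$.
\end{proof}

\section{A basis for the free nil algebra}\label{sec:basis}

For a tree $t$, put $\rho(t)=\max(1,\hgt(t))$.

\begin{defn}
The \emph{load} of a sequence of trees is
\[
\load(t_1,\dots,t_r)=\max_{1\le i\le r}\bigl(\rho(t_i)+r-i\bigr).
\]
The empty sequence has load $0$.
\end{defn}

Here the trees need not be Hall trees, nor in increasing order. The term $i=1$
shows that the load is at least $r$. The \emph{depth} of a leaf of a tree is
its distance from the root.

\begin{lem}\label{lem:derivative}
For any tree $t$, $\partial_xP_t$ is a sum of terms
$\pm P_{s_1}\cdots P_{s_j}$, one for each leaf of $t$ labelled $x$. Here $j$
is the depth of the leaf, and the $s_i$ are trees with
\[
\hgt(s_i)+1+(j-i)\le\hgt(t)\qquad(1\le i\le j).
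\]
\end{lem}

\begin{proof}
This is clear if $t$ is a letter. If $t=(a,b)$, then, since Lie polynomials
have no constant term,
\[
\partial_xP_t=(\partial_xP_a)P_b-(\partial_xP_b)P_a.
\]
The claim follows by induction, as $a$ and $b$ have height at most
$\hgt(t)-1$.
\end{proof}

\begin{thm}\label{thm:basis}
For every $n\ge1$, the $S_F$ with $\load(F)\ge n$ form a $\Z$-basis of $J_n$.
Consequently, over any field,
\[
\{S_F: F\text{ a nonempty forest},\ \load(F)<n\}
\]
is a basis of $A_n(X)$.
\end{thm}

\begin{proof}
We begin with a single Hall tree $h$. If $h$ has height $k\ge1$, then
$S_h\in xI_k$ for some letter $x$, by \eqref{eq:spine} and \eqref{eq:Stree}.
If $h$ is a letter, then $S_h\in I_1$. In both cases,
\begin{equation}\label{eq:onetree}
S_h\in J_{\rho(h)}.
\end{equation}

Now let $F=(h_1\le\dots\le h_r)$ have load at least $n$. Let $i$ be the least
index with $\rho(h_i)+r-i\ge n$, and put $k=\rho(h_i)$. By minimality,
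$h_{i-1}\ne h_i$ if $i>1$. So \eqref{eq:Sforest} gives
\[
S_F=S_{(h_1,\dots,h_{i-1})}*S_{g_1}^{[m_1]}*\dots*S_{g_t}^{[m_t]},
\]
where $g_1,\dots,g_t$ are the distinct trees among $h_i,\dots,h_r$, and
$\sum m_l=r-i+1$. Since the order refines height, each $S_{g_l}$ lies in
$J_k$, by \eqref{eq:onetree}. Lemma \ref{lem:product} then gives
$S_F\in J_{k+r-i}\subset J_n$.

For the reverse inclusion, recall that the coefficient of $S_F$ in an element
$f$ is $\langle P_F,f\rangle$. We must therefore show that
$\langle P_F,J_n\rangle=0$ whenever $\load(F)<n$. Let $W$ be the span of all
products $P_{t_1}\cdots P_{t_r}$ in which $(t_1,\dots,t_r)$ is a sequence of
trees of load less than $n$. Then $W\subset U_{n-1}$.

We claim that $\partial_xW\subset W$. For $r\ge1$, Lemma \ref{lem:derivative}
expresses
\[
\partial_x(P_{t_1}\cdots P_{t_r})=(\partial_xP_{t_1})P_{t_2}\cdots P_{t_r}
\]
in terms of the products attached to sequences
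$(s_1,\dots,s_j,t_2,\dots,t_r)$. The trees $t_2,\dots,t_r$ make the same
contributions to the load as before. Since $\rho(s_i)\le\hgt(s_i)+1$, the
contribution of $s_i$ is
\[
\rho(s_i)+(j-i)+(r-1)\le\hgt(t_1)+r-1\le\rho(t_1)+r-1<n.
\]
This proves the claim.

It follows from \eqref{eq:fox} and \eqref{eq:orth} that for $u\in W$,
$g\in I_n$, and letters $x_1,\dots,x_l$,
\[
\langle u,x_1\cdots x_l\,g\rangle
=\langle\partial_{x_l}\cdots\partial_{x_1}u,g\rangle=0.
\]
Thus $\langle W,J_n\rangle=0$, as required.
\end{proof}

\begin{rem}
For $n=2$, the basis consists of the letters and the words $yx$ with $y>x$.
For $n=3$, the forests are the single trees of height at most $2$, and the
pairs $h_1\le h_2$ with $\hgt(h_1)\le1$ and $\hgt(h_2)\le2$. The polynomial
$[x_1,x_2]\,[[x_3,x_4],[x_5,x_6]]$ lies in $W$ when $n=3$, and pairs
nontrivially with $x_1x_2\cdots x_6$. So this product of six generators is
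nonzero in $A_3(X)$.
\end{rem}

\section{The nilpotency index}\label{sec:index}

Suppose that $|X|=d\ge2$, and let $t_k$ be the largest degree of a Hall tree
of height $k$. Such trees exist, and $t_k$ increases with $k$, since if
$h=(a,b)$ is a Hall tree then so is $(h,b)$.

\begin{lem}\label{lem:top}
For $n\ge2$, the largest degree in which $A_n(X)$ is nonzero is
$t_1+\dots+t_{n-1}$.
\end{lem}

\begin{proof}
A forest $(h_1,\dots,h_r)$ of load less than $n$ has $r\le n-1$ and
$\hgt(h_i)\le n-1-(r-i)$. Its degree is therefore at most
$t_{n-r}+\dots+t_{n-1}$. Conversely, for $1\le k\le n-1$, choose $h_k$ of
height $k$ and degree $t_k$. Then $(h_1,\dots,h_{n-1})$ is a forest of load
$n-1$. Now apply Theorem \ref{thm:basis}.
\end{proof}

The algebra $A_n(X)$ is graded and generated in degree one, so its nilpotency
index is $1+t_1+\dots+t_{n-1}$. (For $n=1$ the algebra is zero and the index
is $1$.) To compute $t_k$, we use the following observation.

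\begin{lem}\label{lem:pairs}
If $a>b$ are Hall trees of the same height, then $(a,b)$ is a Hall tree.
\end{lem}

\begin{proof}
If $a=(a',a'')$, then $\hgt(a'')<\hgt(b)$, so $a''<b$.
\end{proof}

\begin{thm}\label{thm:three}
Over any field, every product of $2^n-1$ elements vanishes in a Zinbiel
algebra of nil index $n$. For $n\ge2$, there is such an algebra, with three
generators, in which some product of $2^n-2$ elements is nonzero.
\end{thm}

\begin{proof}
A tree of height $k$ has degree at most $2^k$. By Lemma \ref{lem:pairs}, three
Hall trees of height $k$ and degree $2^k$ give three of height $k+1$ and
degree $2^{k+1}$. So for $d\ge3$ we have $t_k=2^k$, and $A_n(X)$ has
nilpotency index $2^n-1$. By Lemma \ref{lem:free}, this proves the second
claim.

We include a proof of the first claim, which is the bound of \cite{DT}. Take
$X=\{x_1,\dots,x_N\}$ with $N=2^n-1$. By Lemma \ref{lem:top}, every
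multilinear word in these $N$ letters lies in $J_n$. It is thus a combination
of elements $wS_F$ in which $|F|\ge n$ and no letter is repeated. The trees
of such a forest are distinct, so $S_F=S_{h_1}*\dots*S_{h_r}$. But
\eqref{eq:multinomial} gives
\[
f_1*\dots*f_r=\sum_{\emptyset\ne R\subset\{1,\dots,r\}}(-1)^{r-|R|}
\Bigl(\sum_{i\in R}f_i\Bigr)^{[r]}.
\]
Hence every multilinear word of degree $N$ lies in the ideal generated by the
$n$th powers, even if the field is finite. Substituting arbitrary elements for
the letters completes the proof.
\end{proof}

\begin{thm}\label{thm:two}
Over an infinite field, $N_2(n)=1,3,6,12,23$ for $n=1,\dots,5$, and
\[
N_2(n)=43\cdot2^{n-6}+2\qquad(n\ge6).
\]
\end{thm}

\begin{proof}
Let $X=\{x<y\}$. The only Hall tree of height $1$ is $c=(y,x)$, and those of
height $2$ are $p=(c,x)$ and $q=(c,y)$. We may choose the order so that $p<q$.
The Hall trees of height $3$ are then
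\[
(q,p),\qquad (p,c),\ (q,c),\qquad (p,x),\ (p,y),\ (q,y),
\]
of degrees $6,5,5,4,4,4$.

By Lemma \ref{lem:pairs}, each unordered pair of distinct Hall trees of height
$k$ gives exactly one Hall tree of height $k+1$. Every other Hall tree of
height $k+1$ has degree at most $t_k+t_{k-1}$. We obtain in turn:
\[
\begin{array}{c|l|c}
\text{height}&\text{largest degrees}&\text{all other degrees}\\\hline
4&11\ (\text{twice}),\ 10\ (\text{four times})&\le9\\
5&22\ (\text{once}),\ 21\ (\text{eight times})&\le20\\
6&43\ (\text{eight times})&\le42
\end{array}
\]
From height $6$ on, there are at least three trees of the largest degree, and
that degree doubles at each step. Thus
\[
(t_1,\dots,t_5)=(2,3,6,11,22),\qquad t_k=43\cdot2^{k-6}\quad(k\ge6).
\]
By Lemmas \ref{lem:free} and \ref{lem:top}, $N_2(n)=1+t_1+\dots+t_{n-1}$. For
$n\ge6$ this is $45+43(2^{n-6}-1)$.
\end{proof}

\begin{rem}
For one generator the only Hall tree is the letter itself, and $N_1(n)=n$.
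\end{rem}

\section{Hilbert series and codimensions}\label{sec:count}

For a tree $h$, let $\mathbf x^h$ be the product of its leaves, regarded as
commuting variables. Define
\[
H_k=\sum_{\hgt(h)=k}\mathbf x^h,\qquad
\sigma_k=\prod_{\hgt(h)=k}(1-z\,\mathbf x^h)^{-1},
\]
where $h$ runs over Hall trees. Note that $H_k$ determines $\sigma_k$. Let
$\tau_j$ denote truncation to degree at most $j$ in $z$.

\begin{thm}\label{thm:hilbert}
Put $y_0=\sum_{x\in X}x$ and
\begin{equation}\label{eq:recursion}
y_{k+1}=z^{k-1}+(y_k-z^{k-1})\,\sigma_k\qquad(k\ge0).
\end{equation}
Then $H_k$ is the coefficient of $z^k$ in $y_k$. If $E_n=1$ and
$E_k=\tau_{n-k}(\sigma_kE_{k+1})$ for $1\le k<n$, then the multigraded Hilbert
series of $A_n(X)$ is
\[
\tau_{n-1}(\sigma_0E_1)\big|_{z=1}-1.
\]
\end{thm}

\begin{proof}
The first part is a form of Lazard elimination. Let $Y_k$ be the set of Hall
trees $[x,a_1,\dots,a_j]$ with $j\ge k$ and $\hgt(a_i)<k$ for all $i$. It
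contains every Hall tree of height $k$, so it suffices to show that
$y_k=\sum_{h\in Y_k}z^{\hgt(h)}\mathbf x^h$. This is true for $k=0$.

An element of $Y_{k+1}$ is obtained in a unique way from some $b\in Y_k$ by
attaching Hall trees $c_1\le\dots\le c_l$ of height $k$, with $l\ge0$. The
generating function for all such data $(b;c_1,\dots,c_l)$ is $y_k\sigma_k$.
The data fail to give an element of $Y_{k+1}$ exactly when $b$ has height $k$
and $b\le c_1\le\dots\le c_l$. These exceptions correspond to nonempty
multisets of Hall trees of height $k$, and contribute $z^{k-1}(\sigma_k-1)$.
This gives \eqref{eq:recursion}.

A forest has load less than $n$ if and only if it has at most $n-1$ trees, and
at most $n-k$ trees of height $\ge k$ for each $1\le k\le n$. The truncations
impose these conditions, so the second part follows from Theorem
\ref{thm:basis}.
\end{proof}

Now take $X=\{1,\dots,m\}$, and let $c_m(n)$ be the dimension of the component
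of $A_n(X)$ of degree one in each letter. In the free Zinbiel algebra, this
component has dimension $m!$.

A \emph{recursive tree} on $\{0,\dots,m\}$ is a rooted tree, in the usual
graph-theoretic sense, whose labels increase away from the root $0$. There are
$m!$ of them. Let $R_m$ be the height of a uniformly random one. By a theorem
of Devroye \cite{Devroye} (see also Pittel \cite{Pittel}),
\begin{equation}\label{eq:devroye}
R_m/\log m\to e\quad\text{in probability.}
\end{equation}

\begin{thm}\label{thm:threshold}
For all $m,n\ge1$,
\[
1-e^{e-1}m^ee^{-n}\le\frac{c_m(n)}{m!}\le\Prob(R_m<n).
\]
In particular, for fixed $\epsilon>0$ and $m\to\infty$, the ratio $c_m(n)/m!$
tends to $1$ if $n\ge(e+\epsilon)\log m$, and to $0$ if
$n\le(e-\epsilon)\log m$.
\end{thm}

\begin{proof}
There are $(i-1)!$ multilinear Hall trees on $i$ given letters. So the
multilinear forests on $j$ letters with $r$ trees are as numerous as the
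permutations of $j$ letters with $r$ cycles. Let $C_j$ be the number of cycles
of a uniformly random such permutation. Counting the spanning elements $wS_F$
by the degree $j$ of $F$, we see that the multilinear part of $J_n$ has rank
at most
\[
\sum_{j=1}^m\frac{m!}{j!}\cdot j!\,\Prob(C_j\ge n).
\]
The mean of $e^{C_j}$ is $\prod_{i\le j}(1+(e-1)/i)\le(ej)^{e-1}$. Markov's
inequality now gives the lower bound.

For the upper bound we straighten words, in the manner of Latyshev
\cite{Latyshev}, using the triangularity of shuffles observed by Radford
\cite{Radford}. Let $wv$ be a multilinear word whose suffix $v$ has $r\ge n$
left-to-right minima. Cut $v$ before each minimum, so that $v=v_1\cdots v_r$.
The word $v$ occurs once in $v_1*\dots*v_r$. Any other term, at the first
position where it differs from $v$, has the first letter of a later block, and
so is lexicographically smaller. Since $w(v_1*\dots*v_r)\in J_n$, the word
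$wv$ is congruent to a combination of smaller words. Hence $c_m(n)$ is at most
the number of permutations in which every suffix has fewer than $n$
left-to-right minima.

Join each letter of a permutation to the nearest smaller letter on its right,
or to $0$ if there is none. This is the standard bijection from permutations
to recursive trees. The distance from a letter to the root is the number of
left-to-right minima of the suffix beginning with that letter. The upper bound
follows, and the limits follow from \eqref{eq:devroye}.
\end{proof}

\section{Depth of Lie polynomials}\label{sec:lie}

Theorem \ref{thm:hall} and equation \eqref{eq:spine} remain true if the
letters are given arbitrary integer heights, with the same recursion for the
height of a pair and an order that refines the new height. Indeed, every tree
is still greater than its proper subtrees. Using this freedom, we obtain a
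converse to Lemma \ref{lem:derivative}.

\begin{thm}\label{thm:depth}
Let $u$ be a Lie polynomial over a field, and let $d_x\ge0$ be an integer for
each $x\in X$. The following are equivalent:
\begin{enumerate}
\item $u$ is a linear combination of brackets $P_t$ in which, for every $x$,
each leaf labelled $x$ has depth at most $d_x$;
\item $\partial_xu\in U_{d_x}$ for every $x\in X$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{lem:derivative} shows that (1) implies (2). For the converse, set
$\hgt(x)=-d_x$. The height of a tree is then the maximum, over its leaves, of
the depth of the leaf minus $d_x$, where $x$ is its label. Expand
$u=\sum_h\langle u,S_h\rangle P_h$ in the corresponding Hall basis. For
$h=[x,a_1,\dots,a_k]$, equation \eqref{eq:Stree} gives
\[
\langle u,S_h\rangle=\langle\partial_xu,S_{(a_1,\dots,a_k)}\rangle,
\]
which vanishes when $k>d_x$, by \eqref{eq:orth}. Every $h$ that occurs
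therefore has $\hgt(h)=k-d_x\le0$, by \eqref{eq:spine}. This is (1).
\end{proof}

In any binary tree, the numbers $2^{-\text{depth}}$ attached to the leaves sum
to $1$. We thus obtain a form of Kraft's inequality.

\begin{cor}
Let $u\ne0$ be a Lie polynomial that is homogeneous of degree $m_x$ in each
letter $x$. If $\partial_xu\in U_{d_x}$ for every $x$, then
\[
\sum_{x\in X}m_x2^{-d_x}\le1.
\]
\end{cor}

\end{document}
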